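\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Lower curvature bound for the Gauss curvature flow]
{A short proof of the lower curvature bound for the Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Gauss curvature stays uniformly positive along the normalized Gauss curvature flow in every dimension. The proof includes the required $C^0$-bounds, takes only Tso's theorem from the theory of the flow, and involves no evolution equation for a curvature quantity.
\end{abstract}
\maketitle

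\section{Introduction}
The Gauss curvature flow goes back to Firey's study of worn stones \cite{Fi}. Tso \cite{Tso} showed that it contracts every smooth, strictly convex hypersurface to a point. That this point is round was proved by Andrews \cite{An} for surfaces, and follows in higher dimensions from the work of Guan and Ni \cite{GN} and of Brendle, Choi and Daskalopoulos \cite{BCD}. A central estimate in \cite{GN} is a positive lower bound, independent of time, on the Gauss curvature of the solution rescaled to constant volume. It is obtained in two steps. The first and harder step consists of the $C^0$-bounds: the rescaled hypersurfaces lie between two fixed spheres centered at the final point. The second step turns these into a curvature bound by means of Chow's Harnack inequality \cite{Ch}. Ivaki \cite{Iv} quoted the first step and replaced the second by a maximum principle argument for the flow of the polar bodies. Shorter ways through the second step are available: see Andrews, Guan and Ni \cite{AGN}, the speed estimate of Andrews, McCoy and Zheng \cite[Theorem 14]{AMZ}, and, for the $\sigma_k$-flows, \cite{LWZZ}. They all need control of the support function as an input. In \cite{GN,AGN} this control comes from following the \emph{entropy point} of the evolving body. One constructs this point, keeps it uniformly away from the boundary, bounds the entropy from below by the Blaschke--Santal\'o inequality, and proves a stability estimate to see that the entropy point approaches the final point.

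In this note we prove the curvature bound directly from Tso's theorem, with both steps included. The main observation is that there is no need to follow the entropy point. Passing to the limit in Firey's monotonicity formula, first in the later time and then in the earlier one, shows at once that the origin maximizes the entropy of every limit of the rescaled bodies. A reflection then places the origin in the interior. This removes the construction of the entropy point, its uniform distance estimate, the stability estimate and the Blaschke--Santal\'o inequality. For the second step it is enough to compare the solution with a dilated copy of itself. The ideas taken from earlier work are listed in Remark \ref{rem: credit}.

\section{Background material}
Let $n\geq2$. We write $\omega_n$ for the volume of the unit ball of $\mathbb{R}^n$, and $\int\cdot\,dz$ for integration over $\mathbb{S}^{n-1}$ with respect to the rotation-invariant \emph{probability} measure. Convex bodies are compact and have interior points; see \cite{Sch} for the standard facts about them used below. The support function of a convex body $K$ is
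\[s_K(z)=\max_{x\in K}\langle x,z\rangle,\qquad z\in\mathbb{S}^{n-1}.\]
Thus $s_{K-q}(z)=s_K(z)-\langle q,z\rangle$, and this function is positive exactly when $q\in\Int K$. Hausdorff convergence is uniform convergence of support functions. If $0\in K$, Firey's entropy of $K$ is
\[\mathcal{E}(K)=\int\log s_K\,dz\in[-\infty,\log\diam K].\]
We call $K$ smooth and strictly convex if $\partial K$ is smooth with positive principal curvatures. We then regard its Gauss curvature $\mathcal{K}$ as a function of the outer unit normal. With $\bar g$ and $\bar\nabla$ the round metric and its connection,
\begin{equation}\label{e: volume}
\frac1{\mathcal{K}}=\det\nolimits_{\bar g}(\bar\nabla^2s_K+s_K\bar g),\qquad
V(K)=\omega_n\int\frac{s_{K-q}}{\mathcal{K}}\,dz\quad\text{for all }q\in\mathbb{R}^n.
\end{equation}

Smooth, strictly convex bodies $K_t$ move by the Gauss curvature flow if their support functions $s(\cdot,t)=s_{K_t}$ satisfy
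\begin{equation}\label{e: flow}
\partial_ts=-\mathcal{K}.
\end{equation}
The difference of two solutions satisfies a linear parabolic equation, so the usual \emph{comparison principle} holds: an inclusion between two solutions persists as long as both exist. Tso's theorem \cite{Tso} states that each smooth, strictly convex $K_0$ generates a unique smooth, strictly convex solution on a finite interval $[0,T)$, and that $K_t$ converges to a point as $t\to T$. We fix such a solution and take this point as the origin. Since $s$ decreases strictly to zero, $0\in\Int K_t$ for all $t<T$.

The volume decreases at the rate $\int_{\partial K_t}\mathcal{K}=n\omega_n$. Hence
\begin{equation}\label{e: R}
V(K_t)=\omega_nR(t)^n,\qquad R(t):=\bigl(n(T-t)\bigr)^{\frac1n}.
\end{equation}
The \emph{normalized solution} is $\tilde K_t:=K_t/R(t)$. It has volume $\omega_n$, support function $s/R$, and Gauss curvature $R^{n-1}\mathcal{K}$.

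\section{Bounds on the support function}
We begin with Firey's monotonicity formula, for an arbitrary base point.
\begin{lemma}\label{lem: mono}
If $0\leq t\leq\tau<T$ and $q\in\Int\tilde K_\tau$, then
\[\mathcal{E}(\tilde K_\tau-q)\leq\mathcal{E}\Bigl(\tilde K_t-\frac{R(\tau)}{R(t)}\,q\Bigr).\]
\end{lemma}
\begin{proof}
The function $u(z,t)=s(z,t)-R(\tau)\langle q,z\rangle$ is positive for $t\leq\tau$, and $\int u/\mathcal{K}\,dz=R^n$ by \eqref{e: volume} and \eqref{e: R}. The Cauchy--Schwarz inequality gives $\int\mathcal{K}/u\,dz\geq R^{-n}$. Therefore
\[\frac{d}{dt}\int\log\frac uR\,dz=\frac1{R^n}-\int\frac{\mathcal{K}}{u}\,dz\leq0\qquad\text{on }[0,\tau].\qedhere\]
\end{proof}

\begin{lemma}\label{lem: interior}
Let $L$ be a convex body with $0\in L$. If $\mathcal{E}(L-q)\leq\mathcal{E}(L)$ for all $q\in\Int L$, then $0\in\Int L$.
\end{lemma}
\begin{proof}
The hypothesis makes $\mathcal{E}(L)$ finite, so $s_L>0$ almost everywhere. Let $q\in\Int L$ and $f=s_{L-q}/s_L=1-\langle q,z\rangle/s_L$. For $0<\varepsilon<1$ we have $\varepsilon q\in\Int L$, and so
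\[\int\frac{\log(1+\varepsilon(f-1))}{\varepsilon}\,dz=\frac{\mathcal{E}(L-\varepsilon q)-\mathcal{E}(L)}{\varepsilon}\leq0.\]
By concavity the integrand is at least $\log f$, which is bounded below. Letting $\varepsilon\to0$, we get $\int f\,dz\leq1$ from Fatou's lemma. As $\min s_{L-q}>0$, it follows that $1/s_L$ is integrable, and that the vector
\[w:=\int\frac{z}{s_L(z)}\,dz\]
satisfies $\langle w,q\rangle\geq0$. This holds for all $q\in\Int L$, hence for all $q\in L$.

Suppose that $0\in\partial L$. Then there is a unit vector $e$ with
\[w=|w|e\quad\text{and}\quad\langle x,e\rangle\geq0\ \text{ for all }x\in L:\]
take $e=w/|w|$ if $w\neq0$, and any inner unit normal of $L$ at $0$ otherwise. For $\langle z,e\rangle>0$ put $z'=z-2\langle z,e\rangle e$. Every $x\in L$ satisfies $\langle x,z'\rangle\leq\langle x,z\rangle$, so $s_L(z')\leq s_L(z)$. This inequality is strict for $z$ near $e$, because $s_L(-e)=0<s_L(e)$. We arrive at the contradiction
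\[|w|=\langle w,e\rangle=\int_{\{\langle z,e\rangle>0\}}\langle z,e\rangle\Bigl(\frac1{s_L(z)}-\frac1{s_L(z')}\Bigr)dz<0.\qedhere\]
\end{proof}

We can now recover the $C^0$-bounds of Guan and Ni.
\begin{theorem}\label{thm: C0}
There are constants $0<a\leq b$, depending only on $K_0$, such that
\[aR(t)\leq s(z,t)\leq bR(t)\qquad\text{on }\mathbb{S}^{n-1}\times[0,T).\]
\end{theorem}
\begin{proof}
Let $0\neq x\in\tilde K_t$ and $q=x/2\in\Int\tilde K_t$. The body $\tilde K_t-q$ contains $\pm q$, so its support function is at least $|\langle q,z\rangle|$. By Lemma \ref{lem: mono}, applied to the times $0$ and $t$,
\[\log\frac{|x|}2+\int\log|z_1|\,dz\leq\mathcal{E}(\tilde K_t-q)\leq\log\diam\tilde K_0.\]
The integral is finite, and the upper bound follows.

Suppose that the lower bound fails. Since $s/R$ is positive and continuous, there are times $t_k\uparrow T$ with $\min s_{\tilde K_{t_k}}\to0$. By the upper bound and Blaschke's selection theorem, we may assume that $\tilde K_{t_k}$ converges to a compact convex set $L$. Then $V(L)=\omega_n$ and $\min s_L=0$, so $L$ is a convex body with $0\in\partial L$.

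Fix $q\in\Int L$ and an index $j$. For all large $k$ we have $q\in\Int\tilde K_{t_k}$, and Lemma \ref{lem: mono} gives
\[\mathcal{E}(\tilde K_{t_k}-q)\leq\mathcal{E}\Bigl(\tilde K_{t_j}-\frac{R(t_k)}{R(t_j)}\,q\Bigr).\]
As $k\to\infty$ we have $R(t_k)\to0$, and the support functions on both sides converge uniformly to positive limits. Hence $\mathcal{E}(L-q)\leq\mathcal{E}(\tilde K_{t_j})$. Now let $j\to\infty$. Since $\log s_{\tilde K_{t_j}}\leq\log b$, Fatou's lemma yields
\[\mathcal{E}(L-q)\leq\limsup_{j\to\infty}\mathcal{E}(\tilde K_{t_j})\leq\mathcal{E}(L).\]
By Lemma \ref{lem: interior}, $0\in\Int L$, a contradiction.
\end{proof}

\section{Uniform lower bound on the Gauss curvature}
\begin{lemma}\label{lem: speed}
For $z\in\mathbb{S}^{n-1}$ and $0\leq t_0<t<T$,
\[n(t-t_0)\,\mathcal{K}(z,t)\geq s(z,t_0)-s(z,t).\]
\end{lemma}
\begin{proof}
Choose $p\in K_{t_0}$ with $\langle p,z\rangle=s(z,t_0)$, and let $\lambda\geq1$. Dilation by $\lambda$ multiplies the Gauss curvature by $\lambda^{1-n}$, so both families
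\[K_t-p\quad\text{and}\quad\lambda\bigl(K_{t_0+\lambda^{-n}(t-t_0)}-p\bigr),\qquad t_0\leq t<T,\]
solve \eqref{e: flow}. At $t=t_0$ the second contains the first, because $K_{t_0}-p$ is convex and contains the origin. By the comparison principle,
\[\lambda\Bigl(s\bigl(z,t_0+\lambda^{-n}(t-t_0)\bigr)-s(z,t_0)\Bigr)\geq s(z,t)-s(z,t_0).\]
Equality holds at $\lambda=1$, so the $\lambda$-derivative of the left-hand side is nonnegative there. This derivative is $s(z,t)-s(z,t_0)+n(t-t_0)\mathcal{K}(z,t)$.
\end{proof}

\begin{thmmain}[Uniform lower bound]
Let $K_0\subset\mathbb{R}^n$, $n\geq2$, be any smooth, strictly convex body. There is $c>0$, depending only on $K_0$, such that the Gauss curvature of the normalized solution satisfies
\[R(t)^{n-1}\mathcal{K}(z,t)\geq c\qquad\text{on }\mathbb{S}^{n-1}\times[0,T).\]
\end{thmmain}
\begin{proof}
Take $a,b$ from Theorem \ref{thm: C0} and put $\theta=2b/a$. If $\theta R(t)\leq R(0)$, choose $t_0\in[0,t)$ with $R(t_0)=\theta R(t)$. Then $n(t-t_0)\leq R(t_0)^n=\theta^nR(t)^n$, and Lemma \ref{lem: speed} gives
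\[\theta^nR(t)^n\,\mathcal{K}(z,t)\geq aR(t_0)-bR(t)=bR(t).\]
Thus $R^{n-1}\mathcal{K}\geq b\theta^{-n}$ at these times. The remaining times lie in a compact subinterval of $[0,T)$, on which $R^{n-1}\mathcal{K}$ is continuous and positive.
\end{proof}

\begin{remark}\label{rem: credit}
The entropy and its monotonicity are due to Firey \cite{Fi}, and the diameter bound was first proved by Hamilton \cite{Ha}. Testing the entropy on a segment, and letting the base point in the monotonicity formula tend to the final point, are devices from \cite{GN,AGN}. Lemma \ref{lem: interior} and the use of a reflection to prove it are due to Guan and Ni \cite[Section 2]{GN}. They find the direction of reflection by a separation argument for the normal cone, which they credit to G. Zhang; here the vector $w$ supplies it. Lemma \ref{lem: speed} is the Gauss curvature case of \cite[Theorem 14]{AMZ}, which builds on Smoczyk \cite{Sm} (see also \cite{AM}) and is proved there from evolution equations. Deriving such an estimate from scaling and comparison is the method of B\'enilan and Crandall \cite{BC}. The contribution of this note is the double limit in the proof of Theorem \ref{thm: C0}, the shorter proof of Lemma \ref{lem: interior}, and the observation that these few ingredients suffice for the whole theorem.
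\end{remark}

\begin{thebibliography}{99}
\bibitem{An} B. Andrews, \emph{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. \textbf{138} (1999), 151--161.
\bibitem{AGN} B. Andrews, P. Guan, and L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. \textbf{299} (2016), 174--201.
\bibitem{AM} B. Andrews and J. McCoy, \emph{Convex hypersurfaces with pinched principal curvatures and flow of convex hypersurfaces by high powers of curvature}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3427--3447.
\bibitem{AMZ} B. Andrews, J. McCoy, and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.
\bibitem{BC} Ph. B\'enilan and M.G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.
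\bibitem{BCD} S. Brendle, K. Choi, and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.
\bibitem{Ch} B. Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. \textbf{44} (1991), 469--483.
\bibitem{Fi} W.J. Firey, \emph{Shapes of worn stones}, Mathematika \textbf{21} (1974), 1--11.
\bibitem{GN} P. Guan and L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. \textbf{19} (2017), 3735--3761.
\bibitem{Ha} R.S. Hamilton, \emph{Remarks on the entropy and Harnack estimates for the Gauss curvature flow}, Comm. Anal. Geom. \textbf{2} (1994), 155--165.
\bibitem{Iv} M.N. Ivaki, \emph{A note on the Gauss curvature flow}, arXiv:1409.2629.
\bibitem{LWZZ} T. Luo, Y. Wei, R. Zhang, and R. Zhou, \emph{Entropy and round-point convergence for the $\sigma_k$-curvature flow}, arXiv:2611.03249.
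\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, Cambridge, 2014.
\bibitem{Sm} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. \textbf{95} (1998), 225--236.
\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.
\end{thebibliography}
\end{document}
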